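\documentclass[12pt]{amsart}

\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Rplus}{\R_{>0}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calZ}{{\mathcal Z}}
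\newcommand{\ssminus}{\smallsetminus}
\newcommand{\co}{\colon\thinspace}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Classification of multiplicity free contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act on a compact connected cooriented contact manifold, with coisotropic generic orbits in the symplectization. Lerman classified such actions of tori. We classify them in all the remaining cases. The orbit space is a convex spherical polyhedron, and we determine which momentum cones and lattices occur. These two invariants determine the manifold, as in Delzant's conjecture, except possibly when the largest linear subspace of the cone is a plane. In that case there is one further invariant, with values in a free abelian group that we compute. It is the obstruction to an equivariant symplectic filling, and it can change the homotopy type of the manifold.
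\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A Hamiltonian action of a compact connected Lie group $K$ is \emph{multiplicity free} if its generic orbits are coisotropic. These actions are the nonabelian counterparts of toric actions. On compact connected symplectic manifolds they are completely understood, in terms of the momentum polytope and a lattice that records the principal stabilizer:
\begin{itemize}
\item[(S1)] The momentum map identifies the orbit space with a convex polytope.
\item[(S2)] A polytope and a lattice occur together exactly if they satisfy a local condition, called \emph{sphericity}, at every point of the polytope.
\item[(S3)] The polytope and the lattice determine the manifold.
\end{itemize}
Statement (S3) was Delzant's conjecture. See \cite{kirwan} for (S1), \cite{delzant1,delzant2,woodward} for special cases of the other two statements, and Knop's paper \cite{knop-auto}, which builds on Losev's \cite{losev}, for the general case.

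In contact geometry, the corresponding classification was obtained for tori by Lerman \cite{lerman-toric}, following Banyaga--Molino \cite{BM} and Boyer--Galicki \cite{BG}. To our knowledge, the problem has remained open for nonabelian groups, and here we solve it. Let $M$ be a compact connected multiplicity free contact $K$--manifold on which the commutator subgroup of $K$ acts nontrivially. Let $\Delta$ be its momentum cone and $\Lambda$ its lattice (the definitions follow), and let
$$ V = \Delta \cap (-\Delta). $$
We prove:
\begin{itemize}
\item[(C1)] The cone $\Delta$ is convex and polyhedral, and the momentum map identifies the orbit space of the symplectization with $\Delta \ssminus \{0\}$.
\item[(C2)] A pair $(\Delta,\Lambda)$ occurs exactly if it is spherical at every \emph{nonzero} point of $\Delta$.
\item[(C3)] If $\dim V \neq 2$, then $(\Delta,\Lambda)$ determines $M$. If $\dim V = 2$, then the manifolds with invariants $(\Delta,\Lambda)$ are classified by $\Z^r$, where $r$ is the number of simple roots, in a root system determined by $(\Delta,\Lambda)$, whose wall meets $\Delta$ exactly in $V$.
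\end{itemize}
The precise statement is Theorem~\ref{main}. Theorem~\ref{fillings} then describes all the equivariant symplectic fillings of these manifolds.

\bigskip

Here are the definitions and conventions.

Fix a maximal torus in $K$, a closed Weyl chamber $\ft^*_+$, and an invariant inner product on $\fk$. We use the inner product to regard the duals of subalgebras as subspaces of $\fk^*$. The dual of the centre is $\fz^* = \ft^*_+ \cap (-\ft^*_+)$.

A \emph{Hamiltonian $K$--manifold} is a symplectic $K$--manifold $(N,\omega)$ with an equivariant map $\Phi \co N \to \fk^*$ such that $d\Phi^\eta = -\iota(\eta_N)\omega$ for all $\eta \in \fk$. Isomorphisms are required to respect the action, $\omega$, and $\Phi$. The \emph{invariant momentum map} $\psi \co N \to \ft^*_+$ sends $q$ to the point where the coadjoint orbit of $\Phi(q)$ meets the chamber. For $U \subset \ft^*_+$ we write $N_U = \psi^{-1}(U)$.

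By a \emph{contact $K$--manifold} we mean a compact connected manifold $M$ with a cooriented contact structure and a $K$ action that preserves the structure and its coorientation. Isomorphisms are equivariant contactomorphisms that preserve coorientations. Choose an invariant contact form $\alpha$. The \emph{symplectization} is the Hamiltonian $K$--manifold
$$ Q = M \times \Rplus, \qquad \lambda = t\alpha, \qquad \omega = d\lambda, \qquad \Phi^\eta = \lambda(\eta_Q). $$
Up to a canonical isomorphism, $(Q,\lambda)$ does not depend on $\alpha$. We call $M$ \emph{multiplicity free} if the orbits in an open dense subset of $Q$ are coisotropic, and \emph{nonabelian} if the commutator subgroup of $K$ acts nontrivially. The \emph{momentum cone} is
$$ \Delta = \{0\} \cup \psi(Q). $$
Observe that $M$ is nonabelian exactly if $\Delta \not\subset \fz^*$. The centralizer of $\Delta$ in $K$ acts on the $\Phi$--preimage of the relative interior of $\Delta$ through a torus, and the \emph{lattice} $\Lambda$ is the character group of this torus. See Definition~\ref{type}.

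A normal variety for a connected complex reductive group is \emph{spherical} if a Borel subgroup has a dense orbit in it. The \emph{weight monoid} of an affine spherical variety is the set of highest weights in its coordinate ring. Let $P \subset \ft^*_+$ be locally polyhedral and let $\Lambda$ be a subgroup of the weight lattice. The pair $(P,\Lambda)$ is \emph{spherical at} $a \in P$ if there is a smooth affine spherical variety for the complexified stabilizer $K_a^\C$ whose weight monoid generates $\Lambda$ as a group and generates the tangent cone of $P$ at $a$ as a convex cone. These varieties are classified in \cite{KVS}, and their weight monoids are characterized combinatorially in \cite{PVS}.

\begin{Remark}
If $M$ is multiplicity free and is not nonabelian, then it is a contact toric manifold for a quotient of $K$. Thus Theorem~\ref{main} and \cite{lerman-toric} together cover all multiplicity free contact $K$--manifolds.
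\end{Remark}

\begin{Remark}
The subspace $V$ lies in $\fz^*$. So the contact form of Delzant's conjecture holds without exception for nonabelian actions of groups whose centre has dimension at most one, such as semisimple groups and $U(n)$. For $K = SO(4) \times (S^1)^2$ it fails: in Example~\ref{bourgeois}, infinitely many homotopy types share one cone and one lattice. The mechanism is nonabelian. A contact toric manifold of dimension greater than three with a nonfree action is determined by its cone \cite{lerman-toric}.
\end{Remark}

Knop's theorem applies to Hamiltonian manifolds whose momentum image is convex and whose invariant momentum map is proper as a map to its image. Three things prevent us from simply applying it to $Q$. We do not know in advance that the momentum cone is convex. The isomorphisms that the theorem provides need not respect the $\Rplus$ action. And the momentum image misses the origin, so it is not convex when $V \neq 0$. We deal with these in turn.

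In Section~\ref{sec:sphere} we use the ``local to global'' principle of Chiang and Karshon \cite{CK} for maps to spheres. It shows that a map from a compact space to the unit sphere in a Weyl chamber that is locally an embedding onto a convex polyhedron is globally such an embedding. See Proposition~\ref{embedding}. In Section~\ref{sec:hamiltonian} we check the local hypothesis for multiplicity free actions, and we state the results of Knop that we need.

In Section~\ref{sec:liouville} we show that a multiplicity free Hamiltonian manifold over $\Delta \ssminus \{0\}$ is always a symplectization, of a unique contact $K$--manifold. See Proposition~\ref{equivalence}.

In Section~\ref{sec:gluing} we classify the Hamiltonian manifolds over $\Delta \ssminus \{0\}$ when $V \neq 0$. The answer is the first cohomology of the walls of a root system, intersected with $\Delta \ssminus \{0\}$. Such an intersection is either contractible or a punctured copy of $V$, which explains the role of $\dim V = 2$. See Proposition~\ref{gluing}.

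Section~\ref{sec:contact} contains the proofs of the main theorems, and Section~\ref{sec:examples} contains examples.

\medskip

Local--to--global convexity arguments for momentum maps go back to Condevaux, Dazord, and Molino \cite{CDM}. We use the versions in \cite{BK} and \cite{CK}. Convexity for torus actions on contact manifolds was proved in \cite{lerman-convex,CK}. Classification by the first cohomology of a sheaf of automorphisms is the method of \cite{lerman-toric} and \cite{knop-auto}, and our computation in Section~\ref{sec:gluing} adapts that of \cite[\S 10]{knop-auto} to a nonconvex base. Toric symplectic cones over more general bases are treated in \cite{wolbert}. For an earlier classification of nonabelian contact actions, in a different setting, see Niederkr\"uger's work \cite{niederkruger} on $SO(3)$ in dimension five.

\section{Maps to spheres}
\label{sec:sphere}

Let $X$ be a topological space. A map $X \to \R$ is \emph{convex} if any two points of $X$ are joined by a path along which the map is weakly monotone. A map $X \to S^{n-1}$ is \emph{spherically convex} if any two points with non-antipodal images are joined by a path whose image runs weakly monotonically along a geodesic of length less than $\pi$.

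\begin{Theorem} \label{local-global}
Let $X$ be a compact connected Hausdorff space.
\begin{enumerate}
\item \textup{\cite[Theorem~15]{BK}} Let $\theta \co X \to \R$ be continuous. Suppose that each point has an open neighborhood on which $\theta$ is convex and is open as a map to its image. Then $\theta$ is convex.
\item \textup{\cite[Proposition~5.3]{CK}} Let $u \co X \to S^{n-1}$ be continuous. Suppose that each point has an open neighborhood on which $u$ is spherically convex and is open as a map to its image. If $u(X)$ lies in no great circle, then the cone $\R_{\geq 0} \cdot u(X)$ is convex and the level sets of $u$ are connected.
\end{enumerate}
\end{Theorem}

The idea behind (2) is that a shortest path in $X$ maps to a geodesic, and a geodesic of length greater than $\pi$ can be shortened by pushing its midpoint off its great circle. When the image lies in a great circle, the map can wind around it. The functional $\beta$ below rules this out. In our application it will be a coroot of $K$.

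\begin{Proposition} \label{embedding}
Let $X$ be a compact connected Hausdorff space and $u \co X \to S^{n-1}$ a continuous map. Assume that
\begin{itemize}
\item each point of $X$ has an open neighborhood that $u$ maps homeomorphically onto an open subset of $C \cap S^{n-1}$, for some convex polyhedral cone $C$ with vertex at the origin;
\item some linear functional $\beta$ is nonnegative and not identically zero on $u(X)$.
\end{itemize}
Then $u$ is a homeomorphism onto its image, and $\R_{\geq 0} \cdot u(X)$ is a convex polyhedral cone.
\end{Proposition}

\begin{proof}
The level sets of $u$ are discrete. If $u$ is constant, then $X$ is a point and we are done. Assume that it is not.

Shrink the neighborhoods so that each image is the intersection of $C$ with a small open spherical cap. On such a neighborhood, $u$ is spherically convex and is open to its image. If $u(X)$ lies in no great circle, Theorem~\ref{local-global}(2) shows that the cone over $u(X)$ is convex and that the level sets are connected.

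Suppose that $u(X)$ lies in a great circle. Then it lies in the closed half of this circle on which $\beta \geq 0$. The angle along this half circle gives a map $\theta \co X \to [0,\pi]$, which takes each of our neighborhoods homeomorphically onto an interval. By Theorem~\ref{local-global}(1), the level sets of $\theta$ are connected. Its image is a subinterval of $[0,\pi]$, so the cone over $u(X)$ is again convex.

In both cases the level sets are discrete and connected. So $u$ is injective, and, as $X$ is compact, it is a homeomorphism onto its image. It follows that the closed convex cone $\R_{\geq 0} \cdot u(X)$ coincides, near each of its nonzero points, with one of the cones $C$. Such a cone is polyhedral, by \cite[Lemma~9.10]{CK}.
\end{proof}

\section{Multiplicity free Hamiltonian manifolds}
\label{sec:hamiltonian}

We start from the local convexity theorem of Sjamaar \cite[Theorem~6.5]{sjamaar}, in the form given by Knop \cite[Theorems~2.2 and~5.1]{knop-convex}.

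\begin{Theorem} \label{local convexity}
Every point $q$ of a Hamiltonian $K$--manifold has an invariant open neighborhood $O$ and a convex polyhedral cone $C_q$ with vertex $\psi(q)$ such that $\psi \co O \to C_q$ is an open map with connected level sets.
\end{Theorem}

\begin{Lemma} \label{local embedding}
Let $N$ be a connected Hamiltonian $K$--manifold. If the orbits in an open dense subset are coisotropic, then the maps $O/K \to C_q$ are open embeddings. Conversely, if $N/K \to \ft^*_+$ is injective, then the principal orbits are coisotropic.
\end{Lemma}

\begin{proof}
On the principal stratum, $\Phi$ has constant rank. Its level sets there are submanifolds, with tangent spaces $\ker d\Phi_y = (\fk \cdot y)^\omega$. If each level set lies in an orbit, then $(\fk \cdot y)^\omega \subset \fk \cdot y$. This gives the converse.

Now let $N'$ be an invariant open dense subset of the principal stratum in which the orbits are coisotropic. The level sets of $\Phi|_{N'}$ are tangent to the orbits, so each of their components lies in a single orbit.

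Let $y \in N'$, and suppose that $y_j \to y$ and $\psi(y_j) = \psi(y)$. Choose $k_j \in K$ with $\Phi(k_j y_j) = \Phi(y)$. Along a subsequence, $k_j y_j$ converges to a point of $K \cdot y$ within a level set of $\Phi|_{N'}$, so $y_j \in K \cdot y$ for large $j$ in this subsequence. Thus $K \cdot y$ is isolated in its level set in $N/K$. Since $\psi|_O$ has connected level sets, each level set of $\psi|_O$ that meets $N'$ is a single orbit.

Suppose that two distinct orbits in $O$ have the same image. Separate them by disjoint invariant open sets $O_1, O_2 \subset O$. Because $\psi|_O$ is open, the nonempty set $O_1 \cap \psi^{-1}(\psi(O_2))$ is open, so it meets $N'$. This contradicts the previous paragraph. So $O/K \to C_q$ is injective, continuous, and open.
\end{proof}

\begin{Definition} \label{type}
Let $P \subset \ft^*_+$ be a locally polyhedral set whose interior $P^0$, relative to its affine span, is convex and is dense in $P$. Let $N$ be a Hamiltonian $K$--manifold for which $\psi$ induces a homeomorphism $N/K \to P$. Let $L$ be the centralizer of $P$ in $K$. By \cite[Lemma~2.3]{knop-auto}, applied over convex open subsets of $P$, all the points of $\Phi^{-1}(P^0)$ have the same stabilizer $L_0$, and $L/L_0$ is a torus. Let $\Lambda$ be its character group, viewed inside the weight lattice of $K$. We say that $N$ has \emph{type} $(P,\Lambda)$.
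\end{Definition}

The group $\Lambda$ is a lattice in the vector space parallel to the affine span of $P$. If $U$ is a nonempty convex open subset of $P$, then $N_U$ has type $(U,\Lambda)$. For convex $P$, the manifolds of type $(P,\Lambda)$ are the \emph{convex multiplicity free manifolds} of \cite[\S 2]{knop-auto}. Equivalently, they are connected, $\psi \co N \to P$ is proper and onto, and $\dim N/K = \dim P$.

\begin{Theorem}[{\cite[Theorems~10.2 and~11.2]{knop-auto}}] \label{knop}
Let $P \subset \ft^*_+$ be convex and locally polyhedral. A manifold of type $(P,\Lambda)$ exists if and only if $(P,\Lambda)$ is spherical at every point of $P$. It is unique up to isomorphism.
\end{Theorem}

We also need Knop's description of the automorphisms, but only over a convex polyhedral cone $\Delta$ with vertex at the origin. Let $\fa$ be the span of $\Delta$, and let
$$ \Lambda^\vee = \{ x \in \fa \mid \la x,\Lambda \ra \subset \Z \}. $$
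A function on an open subset of $\Delta$ is \emph{smooth} if it extends locally to a smooth function on $\fa$. Such a function has a well defined Taylor series at each point.

\begin{Theorem}[{\cite[\S 9]{knop-auto}; cf.\ \cite[\S 1.3]{knop-quasi}}] \label{automorphisms}
Let $N$ have type $(\Delta,\Lambda)$. There is a finite root system $R \subset \Lambda$, not necessarily spanning $\fa$, with coroots in $\Lambda^\vee$ and with Weyl group $W$, for which the following hold. The cone $\Delta$ lies in a closed chamber of $R$. The sheaf $U \mapsto \Aut(N_U)$ on $\Delta$ is isomorphic to the sheaf $\calA$ of smooth maps $U \to \fa/\Lambda^\vee$ whose local lifts $g$ to $\fa$ satisfy these conditions:
\begin{enumerate}
\item[(a)] the one--form $\la g, dx \ra$ is closed;
\item[(b)] at each $x$, the Taylor series of $g - g(x)$ is equivariant under the stabilizer $W_x$;
\item[(c)] $\la \sigma, g(x) \ra \in \Z$ whenever $\sigma \in R$ and $\la \sigma,x \ra = 0$.
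\end{enumerate}
\end{Theorem}

\begin{Remark}
In general, Knop's roots are affine functions that do not change sign on the momentum image, and only those that vanish somewhere on it enter the definition of $\calA$. On a cone, such functions vanish at the origin, so we may regard them as vectors. By Theorem~\ref{knop}, $R$ depends only on $(\Delta,\Lambda)$.
\end{Remark}

\section{Liouville forms}
\label{sec:liouville}

We will use the following observation more than once.

\begin{Lemma} \label{contractible}
Let $F$ be a closed convex cone with vertex at the origin that is not a linear subspace. Then $F \ssminus \{0\}$ is contractible.
\end{Lemma}

\begin{proof}
Choose $x \in F$ with $-x \notin F$. Then $F \ssminus \{0\}$ is star shaped about $x$.
\end{proof}

In the rest of this section, $\Delta \subset \ft^*_+$ is a convex polyhedral cone that is not a linear subspace, $P = \Delta \ssminus \{0\}$, and $N$ is a manifold of type $(P,\Lambda)$. A \emph{Liouville form} on an invariant open subset of $N$ is an invariant one--form $\lambda$ such that
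$$ d\lambda = \omega \qquad \text{and} \qquad \lambda(\eta_N) = \Phi^\eta \quad \text{for all } \eta \in \fk. $$
For such a form to exist, $\Phi(q)$ must annihilate the Lie algebra of the stabilizer of $q$. We first show that the shape of $P$ forces this.

\begin{Lemma} \label{annihilates}
Let $q \in N$ have stabilizer $H$. Then $\Phi(q)|_\fh = 0$.
\end{Lemma}

\begin{proof}
We may assume that $a := \Phi(q)$ lies in $\ft^*_+$. Let $\fl$ be the Lie algebra of $K_a$, and let $\fm$ be the annihilator of $\fh$ in $\fl^*$. By the local normal form theorem \cite[Theorem~6.3]{sjamaar}, a neighborhood of $K \cdot q$ is isomorphic to a neighborhood of the zero section in $K \times_H (\fm \times E)$, with
$$ \Phi([k,\nu,v]) = k \cdot \left( a + \nu + \Phi_E(v) \right). $$
Here $E$ is a unitary representation of $H$, and $\Phi_E \co E \to \fh^*$ is its quadratic momentum map.

We have $\Phi_E^{-1}(0) = \{0\}$. Indeed, if $v \neq 0$ and $\Phi_E(v) = 0$, then the points $[1,0,tv]$, for small $t>0$, lie in distinct orbits and have the same momentum value.

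Every invariant neighborhood of $q$ has an open image in $P$, and this image contains $(1+s)a$ for all small $s$ of either sign. So there are small $\nu$ and $v$ such that $a + \nu + \Phi_E(v)$ is $K$--conjugate to $(1+s)a$. Two elements of $\fl^*$ near $a$ that are $K$--conjugate are $K_a$--conjugate. Therefore $\nu + \Phi_E(v) = sa$, and so
$$ \Phi_E(v) = s \, a|_\fh . $$

Suppose that $a|_\fh \neq 0$. Then the momentum image of the projective space $\mathbb{P}(E)$, for the identity component of $H$, contains both a positive and a negative multiple of $a|_\fh$. These multiples are fixed by $H$, so they lie in every Weyl chamber of $\fh^*$. By Kirwan's convexity theorem \cite{kirwan}, the image contains $0$. This contradicts $\Phi_E^{-1}(0) = \{0\}$.
\end{proof}

\begin{Lemma} \label{existence}
There exists a Liouville form on $N$. Any two differ by the differential of an invariant function.
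\end{Lemma}

\begin{proof}
Let $j \co K \cdot q \to N$ be the inclusion of an orbit. By Lemma~\ref{annihilates}, the formula $\mu(\eta_N) = j^*\Phi^\eta$ defines an invariant one--form $\mu$ on the orbit. It satisfies
$$ \iota(\eta_N) d\mu = -d j^*\Phi^\eta = \iota(\eta_N) j^*\omega $$
for all $\eta$, so $d\mu = j^*\omega$.

Let $\pi \co O \to K \cdot q$ be an invariant tubular neighborhood, and let $I$ be the homotopy operator of its radial contraction. Then $dI + Id = \mathrm{id} - \pi^*j^*$. The operator $I$ preserves invariance and anticommutes with $\iota(\eta_N)$. Put $\lambda = I\omega + \pi^*\mu$. Then $d\lambda = \omega$ and
$$ \lambda(\eta_N) = I(d\Phi^\eta) + \pi^*j^*\Phi^\eta = \Phi^\eta. $$
So Liouville forms exist locally over $P$.

Let $\calZ$ be the sheaf on $P$ whose sections over $U$ are the closed invariant one--forms on $N_U$ that vanish along the orbits. The Liouville forms make up a torsor under $\calZ$. A section $\gamma$ of $\calZ$ over a tubular neighborhood satisfies $j^*\gamma = 0$, so $\gamma = d(I\gamma)$. Hence we have an exact sequence of sheaves on $P$,
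$$ 0 \to \R \to \bigl( U \mapsto C^\infty(N_U)^K \bigr) \xrightarrow{\ d\ } \calZ \to 0 . $$
The middle sheaf is fine, and $P$ is contractible by Lemma~\ref{contractible}. So $H^1(P,\calZ) = H^2(P,\R) = 0$, which gives a global Liouville form. The second claim follows from $H^1(P,\R) = 0$.
\end{proof}

\begin{Lemma} \label{symplectization}
Let $\lambda$ be a Liouville form on $N$. Then $(N,\lambda)$ is the symplectization of a contact $K$--manifold.
\end{Lemma}

\begin{proof}
Define an invariant vector field $Z$ by $\iota(Z)\omega = \lambda$. Then
\begin{equation} \label{euler}
 d\Phi^\eta(Z) = \omega(Z,\eta_N) = \Phi^\eta ,
\end{equation}
so the time $\tau$ flow of $Z$ multiplies $\Phi$ and $\psi$ by $e^\tau$. Because $\psi \co N \to P$ is proper and $\Rplus \cdot P = P$, the flow is complete. The hypersurface $M = \{ \|\Phi\| = 1 \}$ is compact and connected, is transverse to $Z$, and meets each trajectory once. So $\alpha = \lambda|_M$ is an invariant contact form. The map that sends $(x,t)$ to the time $\log t$ flow of $x$ is an equivariant diffeomorphism $M \times \Rplus \to N$, and it pulls back $\lambda$ to $t\alpha$.
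\end{proof}

\begin{Lemma} \label{uniqueness}
Let $\lambda_0$ and $\lambda_1$ be Liouville forms on $N$. Then some automorphism of $N$ pulls back $\lambda_1$ to $\lambda_0$.
\end{Lemma}

\begin{proof}
Write $\lambda_1 = \lambda_0 + df$ with $f$ invariant. Each $\lambda_s = \lambda_0 + s\,df$ is a Liouville form. Let $Z_s$ be its vector field. By~\eqref{euler}, all the $Z_s$ induce the same flow on $N/K = P$. So $Z_s h = Z_0 h$ for every invariant smooth function $h$.

Use $\lambda_0$ to identify $N$ with $M \times \Rplus$, so that $Z_0 = t\,\partial/\partial t$. The invariant function
$$ h(x,t) = t \int_1^t f(x,\tau)\, \tau^{-2}\, d\tau $$
satisfies $Z_0 h - h = f$. Define a vector field $\Xi$ by $\iota(\Xi)\omega = dh$. It is invariant and it preserves $\Phi$, whose level sets are compact. So its flow $\varphi_s$ is complete and consists of automorphisms of $N$. Since $\lambda_s(\Xi) = \omega(Z_s,\Xi) = -Z_s h$, we have
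$$ \frac{d}{ds} \varphi_s^* \lambda_s = \varphi_s^* \bigl( d(h - Z_s h) + df \bigr) = 0 . $$
Thus $\varphi_1^*\lambda_1 = \lambda_0$.
\end{proof}

\begin{Proposition} \label{equivalence}
Every manifold of type $(P,\Lambda)$ is isomorphic to the symplectization of a multiplicity free contact $K$--manifold. This contact $K$--manifold is unique up to isomorphism.
\end{Proposition}

\begin{proof}
Existence follows from Lemmas~\ref{existence}, \ref{symplectization}, and~\ref{local embedding}. Suppose that two symplectizations of type $(P,\Lambda)$ are isomorphic as Hamiltonian $K$--manifolds. By Lemma~\ref{uniqueness}, we can choose the isomorphism to respect their Liouville forms. It then commutes with the $\Rplus$ actions and descends to an isomorphism of contact $K$--manifolds.
\end{proof}

\section{Gluing over a punctured cone}
\label{sec:gluing}

In this section, $\Delta \subset \ft^*_+$ is a convex polyhedral cone that is not a linear subspace, and $(\Delta,\Lambda)$ is spherical at every nonzero point. We assume that $V = \Delta \cap (-\Delta)$ is nonzero.

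\begin{Lemma} \label{vertex}
The pair $(\Delta,\Lambda)$ is spherical at the origin too.
\end{Lemma}

\begin{proof}
Let $v$ be a nonzero element of $V$. As $V \subset \fz^*$, the stabilizer of $v$ is $K$. The tangent cone of $\Delta$ at $v$ is $\Delta + \R v = \Delta$. So the conditions at $v$ and at $0$ are the same.
\end{proof}

By Theorem~\ref{knop}, there is a unique manifold $\widehat N$ of type $(\Delta,\Lambda)$. Let $R$, $W$, and $\calA$ be as in Theorem~\ref{automorphisms}. Let $\sigma_1,\ldots,\sigma_m$ be the simple roots for the chamber that contains $\Delta$. Each set
$$ F_i = \Delta \cap \sigma_i^\perp $$
is a face of $\Delta$, so it contains $V$. Define
\begin{equation} \label{r}
 r(\Delta,\Lambda) = \begin{cases}
 \#\{ i \mid F_i = V \} & \text{if } \dim V = 2, \\
 0 & \text{otherwise.}
 \end{cases}
\end{equation}
When $V = 0$ we also set $r(\Delta,\Lambda) = 0$. For $\rho \geq 0$, let
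$$P_\rho = \{ x \in \Delta \mid \|x\| > \rho \}.$$
Thus $P_0 = \Delta \ssminus \{0\}$.

\begin{Lemma} \label{cohomology}
There are isomorphisms
$$ H^1(P_\rho,\calA) \cong \bigoplus_{i=1}^m H^1(F_i \cap P_\rho, \Z) $$
that commute with restriction as $\rho$ increases.
\end{Lemma}

\begin{proof}
We introduce two sheaves of smooth real functions on $\Delta$. Let $\calC$ consist of the functions whose Taylor series at each point $x$ is $W_x$--invariant. Let $\calB$ consist of the functions $f$ such that, at each point $x$,
\begin{itemize}
\item the Taylor series of $f - \la \nabla f(x), \cdot \ra$ is $W_x$--invariant, and
\item $\la \sigma, \nabla f(x) \ra \in \Z$ for every root $\sigma$ orthogonal to $x$.
\end{itemize}

A smooth function $f$ belongs to $\calB$ exactly if $g = \nabla f$ satisfies conditions (b) and (c) of Theorem~\ref{automorphisms}. By the Poincar\'e lemma on convex subsets of $\Delta$, condition (a) says that $g$ is locally a gradient. So $f \mapsto \nabla f \bmod \Lambda^\vee$ is a surjection from $\calB$ to $\calA$. Its kernel consists of the locally affine functions with gradient in $\Lambda^\vee$. This gives an exact sequence
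\begin{equation} \label{seq1}
 0 \to \R \oplus \Lambda^\vee \to \calB \to \calA \to 0
\end{equation}
whose first term is a constant sheaf.

For $f$ in $\calB$, the function $\la \sigma_i, \nabla f \ra$ is continuous and integer valued on $F_i$, so it is locally constant there. Let $\Z_{F_i}$ be the constant sheaf on the closed set $F_i$, pushed forward to $\Delta$. We claim that these functions define an exact sequence
\begin{equation} \label{seq2}
 0 \to \calC \to \calB \to \bigoplus_{i=1}^m \Z_{F_i} \to 0 .
\end{equation}
The group $W_x$ is generated by the reflections in those $\sigma_i$ for which $x \in F_i$. So $f$ is in the kernel exactly if $\nabla f(x)$ is fixed by $W_x$ for all $x$, that is, exactly if $f$ is in $\calC$. For surjectivity, choose vectors $\varpi_i \in \fa$ with $\la \sigma_j,\varpi_i \ra = \delta_{ij}$. Every root is an integer combination of simple roots, so the linear function $\la \varpi_i,\cdot \ra$ is a section of $\calB$. It maps to the generator of the $i$th summand. This proves the claim.

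The sheaf $\calC$ is a module over the $W$--invariant smooth functions on $\fa$. Since $\Delta$ embeds in $\fa/W$ as a closed subset, these functions provide partitions of unity. So $\calC$ is fine. The set $P_\rho$ is homeomorphic to $P_0$, hence is contractible by Lemma~\ref{contractible}. The long exact sequences of~\eqref{seq1} and~\eqref{seq2} now give
$$ H^1(P_\rho,\calA) \cong H^1(P_\rho,\calB) \cong \bigoplus_i H^1(F_i \cap P_\rho,\Z), $$
compatibly with restriction.
\end{proof}

\begin{Proposition} \label{gluing}
Fix an orientation of $V$. Then there is a bijection $N \mapsto c(N)$ from the isomorphism classes of manifolds of type $(P_0,\Lambda)$ to $\Z^{r(\Delta,\Lambda)}$. Moreover, for every $\rho \geq 0$, we have $c(N) = 0$ if and only if $N_{P_\rho} \cong \widehat N_{P_\rho}$.
\end{Proposition}

\begin{proof}
Let $N$ have type $(P_0,\Lambda)$. By Theorem~\ref{knop}, $N_U \cong \widehat N_U$ for every convex open subset $U$ of $P_0$. The transition maps between such isomorphisms form a \v{C}ech cocycle with values in $\calA$. Conversely, a cocycle glues the pieces $\widehat N_U$ into a manifold of type $(P_0,\Lambda)$. The result is Hausdorff because the gluing takes place over open subsets of the Hausdorff space $P_0$. Every isomorphism covers the identity of $P_0$, so two cocycles give isomorphic manifolds exactly if they are cohomologous. Hence the isomorphism classes correspond to $H^1(P_0,\calA)$, and $\widehat N_{P_0}$ corresponds to zero.

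If $F_i \neq V$, then $F_i$ is not a linear subspace, so $F_i \cap P_0$ is contractible by Lemma~\ref{contractible}. If $F_i = V$, then $F_i \cap P_0$ is homotopy equivalent to a sphere of dimension $\dim V - 1$. Its first cohomology is $\Z$ if $\dim V = 2$ and is zero otherwise. So Lemma~\ref{cohomology} identifies $H^1(P_0,\calA)$ with $\Z^{r(\Delta,\Lambda)}$.

Finally, $N_{P_\rho} \cong \widehat N_{P_\rho}$ exactly if the class of $N$ restricts to zero in $H^1(P_\rho,\calA)$. The inclusions $F_i \cap P_\rho \to F_i \cap P_0$ are homotopy equivalences, so this restriction map is an isomorphism.
\end{proof}

\section{Multiplicity free contact manifolds}
\label{sec:contact}

We can now prove statements (C1), (C2), and (C3).

\begin{Theorem} \label{main}
Let $K$ be a compact connected Lie group.
\begin{enumerate}
\item Let $M$ be a nonabelian multiplicity free contact $K$--manifold with symplectization $Q$. Then its momentum cone $\Delta$ is a convex polyhedral cone, and $\psi$ induces a homeomorphism $Q/K \to \Delta \ssminus \{0\}$.
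\end{enumerate}
Conversely, let $\Delta \subset \ft^*_+$ be a convex polyhedral cone with vertex at the origin that is not contained in $\fz^*$, and let $\Lambda$ be a subgroup of the weight lattice.
\begin{enumerate}
\setcounter{enumi}{1}
\item There exists a multiplicity free contact $K$--manifold with momentum cone $\Delta$ and lattice $\Lambda$ if and only if $(\Delta,\Lambda)$ is spherical at every nonzero point of $\Delta$.
\item In that case, the isomorphism classes of such manifolds are in bijection with $\Z^{r(\Delta,\Lambda)}$, where $r(\Delta,\Lambda)$ is given by~\eqref{r}. In particular, the manifold is unique if $\dim (\Delta \cap (-\Delta)) \neq 2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We have $Q/K = (M/K) \times \Rplus$ and $\psi(x,t) = t\psi(x,1)$. By Lemma~\ref{local embedding}, $\psi$ is locally injective on $Q/K$. If it vanished at $(x,t)$, it would vanish on all of $\{x\} \times \Rplus$. So it never vanishes, and we can define a map to the unit sphere in $\ft^*$ by
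$$ u \co M/K \to S(\ft^*), \qquad u(K \cdot x) = \frac{\psi(x,1)}{\|\psi(x,1)\|} . $$
Using $\|\psi\|$ in place of $t$ as the second coordinate on $Q/K$, the map $\psi$ becomes $(y,\rho) \mapsto \rho\, u(y)$.

Let $q \in Q$ and $a = \psi(q)$. The cone $C_q$ of Theorem~\ref{local convexity} has vertex $a$ and contains $sa$ for all $s$ near $1$. So it is invariant under translation by $\R a$, and the origin is also a vertex. By Lemma~\ref{local embedding}, the map $(y,\rho) \mapsto \rho\, u(y)$ is an open embedding into $C_q$ on a product neighborhood of the orbit of $q$. Hence $u$ is locally an open embedding into $C_q \cap S(\ft^*)$.

Because $M$ is nonabelian, $\Delta$ is not contained in $\fz^*$. So some simple coroot of $K$ is nonnegative and not identically zero on the image of $u$. Proposition~\ref{embedding}, applied to $X = M/K$, gives Part (1).

Now let $\Delta$ and $\Lambda$ be as in Parts (2) and (3), and let $P = \Delta \ssminus \{0\}$. Every linear subspace in the chamber lies in $\fz^*$, so $\Delta$ is not a linear subspace. Every contact $K$--manifold with momentum cone $\Delta$ is nonabelian. By Part (1) and Proposition~\ref{equivalence}, symplectization gives a bijection between the isomorphism classes of multiplicity free contact $K$--manifolds with invariants $(\Delta,\Lambda)$ and the isomorphism classes of manifolds of type $(P,\Lambda)$.

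If a manifold of type $(P,\Lambda)$ exists, then Theorem~\ref{knop}, applied over convex open subsets of $P$, shows that $(\Delta,\Lambda)$ is spherical at every point of $P$. Suppose conversely that this condition holds. If $V = 0$, then $P$ is convex, and Theorem~\ref{knop} gives exactly one manifold of type $(P,\Lambda)$. If $V \neq 0$, we apply Proposition~\ref{gluing}. This proves Parts (2) and (3).
\end{proof}

When $V \neq 0$, we write $c(M)$ for the invariant $c(Q)$ of Proposition~\ref{gluing}. It has a geometric meaning. An \emph{equivariant filling} of $M$ is a compact connected Hamiltonian $K$--manifold $Y$ with boundary $M$, together with an isomorphism from a collar of the boundary to $M \times (1-\varepsilon,1] \subset Q$, for some choice of invariant contact form. Its \emph{completion} is $\widehat Y = Y \cup (M \times [1,\infty))$.

\begin{Theorem} \label{fillings}
Let $M$ be a nonabelian multiplicity free contact $K$--manifold with invariants $(\Delta,\Lambda)$.
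\begin{enumerate}
\item Suppose that $V = 0$. Then $\widehat Y \mapsto \psi(\widehat Y)$ is a bijection from the isomorphism classes of completions of equivariant fillings of $M$ to the closed, convex, locally polyhedral sets $\Delta' \subset \ft^*_+$ such that $\Delta'$ agrees with $\Delta$ outside a bounded set and $(\Delta',\Lambda)$ is spherical at every point.
\item Suppose that $V \neq 0$. Then $M$ has an equivariant filling if and only if $c(M) = 0$. The completion of any such filling is isomorphic to $\widehat N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $Y$ be an equivariant filling. Since $\Phi$ does not vanish on $Q$, the momentum map of $\widehat Y$ is proper. By the convexity theorem for proper momentum maps \cite{LMTW}, the set $\Delta' = \psi(\widehat Y)$ is closed, convex, and locally polyhedral. The manifolds $\widehat Y$ and $Q$ agree over $\{\|x\| > \rho\}$ for large $\rho$. So $\Delta'$ agrees with $\Delta$ outside a bounded set, $\dim \widehat Y/K = \dim \Delta = \dim \Delta'$, and the lattices coincide. Thus $\widehat Y$ has type $(\Delta',\Lambda)$. By Theorem~\ref{knop}, this pair is spherical at every point, and it determines $\widehat Y$.

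Suppose that $V = 0$, and let $\Delta'$ be as in Part (1). Let $N'$ have type $(\Delta',\Lambda)$. Choose a linear functional $\ell$ that is positive on $\Delta \ssminus \{0\}$. For large $b$, the sets $\Delta \cap \{\ell > b\}$ and $\Delta' \cap \{\ell > b\}$ are equal to the same convex set $U$. By Theorem~\ref{knop}, $N'_U \cong Q_U$. Scale the contact form so that $M \times [\frac12,\infty) \subset Q_U$. Removing $M \times (1,\infty)$ from $N'$ leaves an equivariant filling with completion $N'$. This proves Part (1).

Suppose that $V \neq 0$, and let $Y$ be an equivariant filling. Since $\Delta \neq V$, the cone $\Delta$ contains translates of $V$ that are arbitrarily far from the origin. So the closed convex set $\Delta'$ contains a translate of $V$, and is therefore invariant under translation by $V$. Two $V$--invariant sets that agree outside a bounded set are equal. Hence $\Delta' = \Delta$ and $\widehat Y \cong \widehat N$. Then $Q_{P_\rho} \cong \widehat N_{P_\rho}$ for large $\rho$, and $c(M) = 0$ by Proposition~\ref{gluing}. Conversely, if $c(M) = 0$, then $Q \cong \widehat N_{P_0}$, and the subset $\{\|\Phi\| \leq 1\}$ of $\widehat N$ is an equivariant filling.
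\end{proof}

\section{Examples}
\label{sec:examples}

\begin{Example}[rays]
Let $\chi$ be a dominant weight that is not in $\fz^*$. Take $\Delta = \R_{\geq 0}\,\chi$ and $\Lambda = \Z\chi$. This pair is spherical at every nonzero point, the variety being $\C^\times$ with $K_\chi^\C$ acting through $\chi$. The corresponding contact manifold is the prequantum circle bundle over the coadjoint orbit of $\chi$.
\end{Example}

\begin{Example}[a cone that is not spherical at its vertex]
Let $K = G_2$, let $\Delta = \ft^*_+$, and let $\Lambda$ be the whole weight lattice. At an interior point, the stabilizer is the maximal torus, and the variety is its complexification. At a nonzero point of either wall, the stabilizer is $U(2)$, and the tangent cone is the Weyl chamber of $U(2)$. The variety $\C^2 \times \C^\times$, with $GL_2(\C)$ acting on the second factor by the determinant, has as its weight monoid the set of all dominant weights.

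By Theorem~\ref{main}, there is exactly one multiplicity free contact $G_2$--manifold that has trivial principal stabilizer and whose momentum map takes every nonzero value. Its dimension is $15$. The pair $(\Delta,\Lambda)$ is not spherical at the origin, because no smooth affine spherical $G_2$--variety has all the dominant weights in its weight monoid \cite{PVS}.
\end{Example}

\begin{Example}[failure of uniqueness] \label{bourgeois}
Let $n \geq 3$ be odd, and let $K = SO(n+1) \times (S^1)^2$. For $d \geq 2$, consider the Brieskorn manifold
$$ B_d = \{ (z_0,z') \in \C \times \C^{n+1} \mid z_0^d + z_1^2 + \ldots + z_{n+1}^2 = 0, \ |z_0|^2 + |z'|^2 = 1 \}, $$
with $SO(n+1)$ acting on $z'$. It is $(n-1)$--connected, and $H_n(B_d) \cong \Z/d$; see \cite{HM}. So the $K$--manifolds
$$ M_d = B_d \times (S^1)^2 $$
have $\pi_n(M_d) \cong \Z/d$, and no two are homotopy equivalent. We give them contact structures by a version of Bourgeois' construction \cite{bourgeois}.

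Let $\alpha_0$ be the restriction to $B_d$ of the standard Liouville form on $\C^{n+2}$. Its kernel $\xi$ is the bundle of complex tangencies. Let $\zeta$ generate the flow $(e^{it}z_0, e^{idt/2}z')$. Then $\alpha = \alpha_0/\alpha_0(\zeta)$ is an invariant contact form with Reeb field $\zeta$. Write $z_0 = x+iy$, and put
$$ \beta = \alpha + x\,d\theta_1 + y\,d\theta_2 . $$
We have $\beta \wedge (d\beta)^{n+1} = -(n+1)\,\Omega \wedge d\theta_1 \wedge d\theta_2$, where
$$ \Omega = n\,\alpha \wedge (d\alpha)^{n-1} \wedge dx \wedge dy + (d\alpha)^n \wedge (x\,dy - y\,dx). $$
The restriction of $\iota(\zeta)\Omega$ to $\xi$ is
$$ n\,(d\alpha)^{n-1} \wedge dx \wedge dy + |z_0|^2 (d\alpha)^n . $$
On $\xi$, the form $d\alpha$ is a positive $(1,1)$--form and $dz_0$ is complex linear, so both terms are nonnegative. The second is positive where $z_0 \neq 0$. The first is positive where $z_0 = 0$, because $\xi$ contains the $z_0$--direction there. So $\beta$ is an invariant contact form on $M_d$.

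Write $z' = p + iq$ and $\rho = |z_0|$. The equations of $B_d$ determine the Gram matrix of $p$ and $q$ from $z_0$, and they give $4|p \wedge q|^2 = (1-\rho^2)^2 - \rho^{2d}$. So $z_0$ identifies $M_d/K$ with the closed disc on which $\rho^d \leq 1-\rho^2$. Let $\varepsilon_1$ be the highest weight of the standard representation of $SO(n+1)$. On $M_d \times \{1\}$, the invariant momentum map is $(b(\rho)\,\varepsilon_1, x, y)$, where
$$ b(\rho) = \frac{|p \wedge q|}{\alpha_0(\zeta)} = \frac{\sqrt{1 - \rho^{2d}(1-\rho^2)^{-2}}}{\rho^2(1-\rho^2)^{-1} + d/2} . $$
From the centre of the disc to its boundary, $b(\rho)/\rho$ decreases strictly from $\infty$ to $0$. Hence $\psi$ separates the orbits in the symplectization, and $M_d$ is multiplicity free by Lemma~\ref{local embedding}. The principal stabilizer is $SO(n-1)$. So, for every $d$,
$$ \Delta = \R_{\geq 0}\,\varepsilon_1 \times \R^2 \qquad \text{and} \qquad \Lambda = \Z\varepsilon_1 \oplus \Z^2 . $$

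Here $V = \R^2$. The simple roots $\sigma_i$ are orthogonal to $V$, so there is at most one of them. Since the $M_d$ are not isomorphic to each other, $r(\Delta,\Lambda) = 1$. Thus the multiplicity free contact $K$--manifolds with these invariants form a single family indexed by $\Z$.

The manifold $\widehat N$ is the cotangent bundle of $S^n \times (S^1)^2$, so the member with $c = 0$ is the cosphere bundle. Its $n$th homotopy group is $\Z$. Therefore $c(M_d) \neq 0$ for all $d \geq 2$, and, by Theorem~\ref{fillings}, no $M_d$ has an equivariant filling.
\end{Example}

We know of no pair $(\Delta,\Lambda)$ with $r(\Delta,\Lambda) > 1$.

\end{document}
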